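\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\range}{\substack{i=1,\ldots,\alpha+1\\ j=2,\ldots,\alpha+1}}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{Elementary Solutions of Three Eigenvalue Problems for Complex Non-central Wishart Matrices with a Rank-$1$ Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an $n\times n$ complex non-central Wishart matrix $\mathbf W$ with $m\geq n$ degrees of freedom and a rank-$1$ mean, Dharmawansa \cite{Dh} expressed the cumulative distribution function (c.d.f.) of the minimum eigenvalue $\lambda_{\min}$ as a determinant of size $m-n+1$. We give a short proof of this theorem. Gaussian moments show that the joint eigenvalue density is a mixture of products of two determinants, and each term is integrated by writing one $m\times m$ determinant in two polynomial bases. No zonal polynomials, contour integrals or confluent limits are needed. We also prove the other two theorems of \cite{Dh} in full. The probability density function (p.d.f.) of $\mathrm{tr}(\mathbf W)/\lambda_{\min}$ follows from the same two steps and a scaling argument, and the average of $1/\det[z\mathbf I_n+\mathbf W]$ follows from a Gaussian integral.
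\end{abstract}

\section{Introduction}

Non-central Wishart matrices are classical objects of multivariate analysis \cite{James,Muirhead}. Their joint eigenvalue density contains a hypergeometric function of two matrix arguments, which makes exact calculations harder than in the central case. When the mean has rank one, this function reduces to a single contour integral \cite{Wang}. Dharmawansa \cite{Dh} combined that reduction with orthogonal polynomial methods to determine three quantities. With $\lambda_1\leq\cdots\leq\lambda_n$ denoting the eigenvalues of $\mathbf W$, they are:
\begin{enumerate}
\item the c.d.f. of $\lambda_1$, as a determinant of size $m-n+1$;
\item the p.d.f. of $V=\mathrm{tr}(\mathbf W)/\lambda_1$, the square of the condition number of Demmel \cite{Demmel};
\item the average of $1/\det[z\mathbf I_n+\mathbf W]$ for $|\arg z|<\pi$.
\end{enumerate}
The formulas in this paper are those of \cite{Dh}, and our contribution is their proofs. The only fact from random matrix theory that we assume is the eigenvalue density of a \emph{central} Wishart matrix.

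The first formula is the main one. It extends results of Forrester and Hughes \cite{FH} for zero mean and of Dharmawansa and McKay \cite{DM} for $m=n$. Its proof in \cite{Dh} passes from a zonal polynomial series to a contour integral, and then to a sum of residues. One eigenvalue is singled out, and the others are integrated with the formula for averaged products of characteristic polynomials \cite{BH,Mehta}, in which $m-n$ arguments must be made to coalesce. The later work \cite{DDC} on spiked covariance matrices follows the same scheme, while Wirtz and Guhr \cite{WG} treat correlated zero-mean matrices by a duality between matrix models. We replace the first part of the scheme by a moment calculation (Lemma \ref{mix}) and the second by a change of basis (Lemma \ref{red}). Lemma \ref{red} is a relative of Christoffel's formula \cite{Szego} and of the formula in \cite{BH}; see \cite{Kratt} for the history of these identities and several proofs. We prove the required form directly. No limit is taken, and the normalizing constants are absorbed from the start.

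For the second problem, the central case is governed by a Laplace transform relation between the densities of $V$ and $\lambda_1$ \cite{KS,DMC}. No such relation was available in \cite{Dh}. There the moment generating function of $V$ is split into two multiple integrals, which are evaluated separately, and one is then found to cancel part of the other. We observe that the classical relation does hold for each term of the mixture. A single application of Lemma \ref{red} then suffices.

For the third problem, \cite{Dh} uses partial fractions, the Christoffel--Darboux formula and a similar cancellation. We use instead the standard representation of an inverse determinant as a Gaussian integral, applied for example in \cite{ACK} to a related model. Averages of this kind for square matrices with a source are studied in \cite{FGS}.

Section 2 contains the two lemmas, and Section 3 deduces the c.d.f. of $\lambda_1$ from them. Sections 4 and 5 treat the second and third problems.

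\section{Joint Density of the Eigenvalues and a Determinant Identity}

\begin{defn}
Let $m\geq n\geq1$, $\alpha=m-n$ and $\mu\geq0$. Let $\mathbf M=\sqrt\mu\,\mathbf a\mathbf b^\dagger$, where $\mathbf a\in\mathbb C^m$ and $\mathbf b\in\mathbb C^n$ are unit vectors. Let $\mathbf X\in\mathbb C^{m\times n}$ have density $\pi^{-mn}e^{-\|\mathbf X-\mathbf M\|_F^2}$. Throughout, $\mathbf W=\mathbf X^\dagger\mathbf X$, and $\bl=(\lambda_1,\ldots,\lambda_n)$ lists its eigenvalues in increasing order.
\end{defn}
Every mean of rank one has this form, with $\mu=\mathrm{tr}(\mathbf M^\dagger\mathbf M)$.

We write $(c)_k=c(c+1)\cdots(c+k-1)$ and $t^{[d]}=t^d/d!$, with $t^{[d]}=0$ for $d<0$. For functions $g_1,\ldots,g_N$ of the variable $t$ and $\mathbf y=(y_1,\ldots,y_N)$, put
\[
\D_{\mathbf y}(g_1,\ldots,g_N)=\det[g_i(y_j)]_{i,j=1,\ldots,N}.
\]
Thus $\Delta(\mathbf y)=\prod_{i<j}(y_j-y_i)=\D_{\mathbf y}(1,t,\ldots,t^{N-1})$. For $\mu=0$, the density of $\bl$ is \cite{James}
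\begin{equation}\label{central}
f_0(\bl)=\frac{\Delta^2(\bl)\prod_j\lambda_j^\alpha e^{-\lambda_j}}{\prod_{d=0}^{n-1}d!\,(\alpha+d)!}
=\D_{\bl}\big(t^{[\alpha]},\ldots,t^{[m-1]}\big)\,\D_{\bl}\big(t^{[0]},\ldots,t^{[n-1]}\big)\,e^{-\sum_j\lambda_j}.
\end{equation}
The next lemma says that a rank-$1$ mean only raises the last exponent. It is a matrix analogue of the familiar Poisson mixture for the non-central $\chi^2$ law. Let $h_k(\bl)$ be the sum of all monomials of degree $k$ in $\lambda_1,\ldots,\lambda_n$.

\begin{lem}\label{mix}
The density of $\bl$ is $\sum_{k\geq0}w_kf_k(\bl)$, where $w_k=e^{-\mu}\mu^k/(m)_k$ and
\begin{equation}\label{fk}
f_k(\bl)=f_0(\bl)\frac{h_k(\bl)}{(n)_k}
=\D_{\bl}\big(t^{[\alpha]},\ldots,t^{[m-1]}\big)\,\D_{\bl}\big(t^{[0]},\ldots,t^{[n-2]},t^{[n-1+k]}\big)\,e^{-\sum_j\lambda_j}.
\end{equation}
\end{lem}

\begin{pf}
The density of $\mathbf X$ is the central one multiplied by $e^{-\mu+\sqrt\mu(Z+\bar Z)}$, where $Z=\mathbf a^\dagger\mathbf X\mathbf b$. By unitary invariance the law of $\bl$ does not depend on $\mathbf a$ and $\mathbf b$. We may therefore average this factor over independent uniform unit vectors $\mathbf a,\mathbf b$, with $\mathbf X$ fixed.

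A standard complex Gaussian vector $\boldsymbol\xi\in\mathbb C^N$ is a uniform unit vector times an independent length, and $\E\|\boldsymbol\xi\|^{2k}=(N)_k$. The $|\xi_j|^2$ are independent exponential variables, with $k$th moment $k!$. Hence, for fixed $\mathbf u\in\mathbb C^m$,
\begin{equation}\label{mom}
\E|\mathbf a^\dagger\mathbf u|^{2k}=\frac{k!\,\|\mathbf u\|^{2k}}{(m)_k},\qquad
\E\|\mathbf X\mathbf b\|^{2k}=\frac{\E\big(\sum_j\lambda_j|\xi_j|^2\big)^k}{(n)_k}=\frac{k!\,h_k(\bl)}{(n)_k}.
\end{equation}
The phase of $Z$ is uniform, so $\E Z^k\bar Z^l=0$ for $k\neq l$. It follows that
\[
\E\,e^{-\mu+\sqrt\mu(Z+\bar Z)}=e^{-\mu}\sum_{k\geq0}\frac{\mu^k\,\E|Z|^{2k}}{k!^2}=\sum_{k\geq0}w_k\frac{h_k(\bl)}{(n)_k}.
\]
The second form of $f_k$ comes from \eqref{central} and the classical identity
\[
\D_{\bl}(1,t,\ldots,t^{n-2},t^{n-1+k})=\Delta(\bl)h_k(\bl).
\]
This identity is the coefficient of $\tau^k$ in $\D_{\bl}\big(1,\ldots,t^{n-2},\frac{t^{n-1}}{1-\tau t}\big)=\Delta(\bl)/\prod_j(1-\tau\lambda_j)$. To check the latter, multiply column $j$ by $1-\tau\lambda_j$. The rows become $t^d-\tau t^{d+1}$ $(d\leq n-2)$ and $t^{n-1}$, whose determinant is $\Delta(\bl)$.
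\end{pf}

We next recall the standard tools for integrating $f_k$. Fix an integer $\rho\geq0$ and let $\langle g,h\rangle=\int_0^\infty g(t)h(t)\,t^\rho e^{-t}\dd t$. Andr\'eief's identity \cite{And} states that
\begin{equation}\label{andreief}
\int_{0<y_1<\cdots<y_N}\D_{\mathbf y}(P_1,\ldots,P_N)\,\D_{\mathbf y}(g_1,\ldots,g_N)\prod_jy_j^\rho e^{-y_j}\,\dd\mathbf y=\det\big[\langle P_i,g_j\rangle\big]_{i,j=1,\ldots,N}.
\end{equation}

\begin{defn}
The Laguerre polynomials are given by $t^\rho e^{-t}L_d^{(\rho)}(t)=\frac1{d!}\frac{\dd^d}{\dd t^d}\big(t^{d+\rho}e^{-t}\big)$, with $L_d^{(\rho)}=0$ for $d<0$.
\end{defn}
The leading term of $L_d^{(\rho)}$ is $(-t)^{[d]}$, and its $c$th derivative is $(-1)^cL_{d-c}^{(\rho+c)}$ \cite{Szego}. For a polynomial $g$, integrating by parts $d$ times gives
\begin{equation}\label{T}
T_d(g):=(-1)^d\big\langle L_d^{(\rho)},g\big\rangle=\int_0^\infty t^{[d]}g^{(d)}(t)\,t^\rho e^{-t}\dd t .
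\end{equation}
In particular, $T_d(g)=0$ when $\deg g<d$.

As in \cite{Dh}, $\det[u_i\;\;\,v_{ij}]$ denotes the determinant whose first column is $(u_i)$ and whose $j$th column is $(v_{ij})$ for $j\geq2$.

\begin{lem}\label{red}
Let $N\geq1$ and $x\in\mathbb R$. Let $g_0,\ldots,g_{N-1}$ be polynomials with $\deg g_d\leq d$ for $d\leq N-2$. Then
\begin{multline}\label{redeq}
\int_{0<y_1<\cdots<y_N}\D_{\mathbf y}\big((x+t)^{[\alpha]},\ldots,(x+t)^{[\alpha+N-1]}\big)\,\D_{\mathbf y}(g_0,\ldots,g_{N-1})\prod_jy_j^\rho e^{-y_j}\,\dd\mathbf y\\
=\prod_{d=0}^{N-2}T_d(g_d)\cdot\det\Big[(-1)^{i-1}T_{N+i-2}(g_{N-1})\quad L^{(\rho+j-2)}_{N+i-j}(-x)\Big]_{\range}.
\end{multline}
\end{lem}

\begin{pf}
Attach to each polynomial $P$ the row vector of length $N+\alpha$
\[
R(P)=\Big(\big((-1)^c\langle P,g_c\rangle\big)_{c=0}^{N-1},\ \big((-1)^cP^{(c)}(-x)\big)_{c=0}^{\alpha-1}\Big).
\]
Take polynomials $P_0,\ldots,P_{N+\alpha-1}$ such that $P_d$ has leading term $(-t)^{[d]}$. Any two such families differ by a triangular matrix with unit diagonal, and $R$ is linear. So the determinant with rows $R(P_d)$ is the same for all of them. We compute it for two.

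For $P_d=(-1)^d(x+t)^{[d]}$, the matrix is
\[
\begin{pmatrix}*&\mathbf I_\alpha\\ \mathbf B&\mathbf 0\end{pmatrix},\qquad
B_{dc}=(-1)^{\alpha+d+c}\big\langle(x+t)^{[\alpha+d]},g_c\big\rangle\quad(0\leq d,c\leq N-1).
\]
Its determinant is $(-1)^{\alpha N}\det\mathbf B=\det\big[\langle(x+t)^{[\alpha+d]},g_c\rangle\big]$. By \eqref{andreief}, this is the left side of \eqref{redeq}.

For $P_d=L_d^{(\rho)}$, the rows are
\[
R(P_d)=\Big(\big((-1)^{c+d}T_d(g_c)\big)_{c=0}^{N-1},\ \big(L_{d-c}^{(\rho+c)}(-x)\big)_{c=0}^{\alpha-1}\Big).
\]
The first $N-1$ columns vanish below the diagonal and have diagonal entries $T_d(g_d)$. The remaining block has the rows $d=N+i-2$, $i=1,\ldots,\alpha+1$, and it is the matrix on the right side of \eqref{redeq}.
\end{pf}

\section{Distribution of the Minimum Eigenvalue}

The main theorem now requires only a gamma integral.

\begin{thm}[Dharmawansa \cite{Dh}]\label{main}
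For $x\geq0$, the c.d.f. of the minimum eigenvalue of $\mathbf W$ is
\begin{equation}\label{cdf}
F_{\lambda_{\min}}(x)=1-(m-1)!\,e^{-nx}\det\Big[(-\mu)^{i-1}\psi_i(\mu,x)\quad L^{(j-2)}_{n+i-j}(-x)\Big]_{\range},
\end{equation}
where
\[
\psi_i(\mu,x)=\frac1{(m+i-2)!}\sum_{p=0}^\infty\frac{(x\mu)^p\,{}_1F_1(\alpha+p;m+i+p-1;-\mu)}{p!\,(m+i-1)_p}.
\]
\end{thm}

\begin{pf}
Put $\lambda_j=x+y_j$ in \eqref{fk}. Apply Lemma \ref{red} with $N=n$, $\rho=0$, $g_d=(x+t)^{[d]}$ for $d\leq n-2$, and $g_{n-1}=(x+t)^{[n-1+k]}$. By \eqref{T}, $T_d(g_d)=1$ for $d\leq n-2$. Hence
\begin{equation}\label{tail}
\int_{x<\lambda_1<\cdots<\lambda_n}f_k(\bl)\,\dd\bl=e^{-nx}\det\Big[(-1)^{i-1}c_{ik}\quad L^{(j-2)}_{n+i-j}(-x)\Big]_{\range},
\end{equation}
where, by \eqref{T} and the binomial theorem,
\[
c_{ik}=\int_0^\infty t^{[n+i-2]}(x+t)^{[k-i+1]}e^{-t}\dd t=\sum_{\substack{l,p\geq0\\ l+p=k-i+1}}\frac{(n+i-1)_l\,x^p}{l!\,p!}.
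\]
By Lemma \ref{mix}, $\Pr(\lambda_1>x)$ is the sum over $k$ of \eqref{tail} with weights $w_k$. Only the first column depends on $k$, and
\begin{equation}\label{double}
\sum_{k\geq0}w_kc_{ik}=(m-1)!\,\mu^{i-1}e^{-\mu}\sum_{l,p\geq0}\frac{(n+i-1)_l\,\mu^l(x\mu)^p}{l!\,p!\,(m+i-2+l+p)!}.
\end{equation}
This series converges for all $\mu$ and $x$. Summing over $l$ produces ${}_1F_1(n+i-1;m+i+p-1;\mu)$. Kummer's relation ${}_1F_1(a;c;\mu)=e^\mu{}_1F_1(c-a;c;-\mu)$ \cite{Erd} then turns \eqref{double} into $(m-1)!\,\mu^{i-1}\psi_i(\mu,x)$, which gives \eqref{cdf}.
\end{pf}

\begin{rk}
Equation \eqref{double} is also the alternative expression in \cite{Dh} for $\psi_i$, namely $e^{-\mu}\Phi_3(n+i-1,m+i-1;\mu,x\mu)/(m+i-2)!$, with $\Phi_3$ the confluent hypergeometric function of two variables. The case $k=0$ of \eqref{tail} is the zero-mean formula of \cite{FH}.
\end{rk}

\section{The Density of $\mathrm{tr}(\mathbf W)/\lambda_1$}

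Since $V=1$ when $n=1$, we assume $n\geq2$. Below, $\mathcal L^{-1}$ is the inverse Laplace transform in $s$. It is taken with $v$ held fixed inside the braces, and the result is evaluated at $v$.

\begin{thm}[Dharmawansa \cite{Dh}]
For $v>n$, the p.d.f. of $V=\mathrm{tr}(\mathbf W)/\lambda_1$ is
\begin{multline}\label{pdf}
f_V(v)=\frac{(n-1)!\,e^{-\mu}}{v^{mn}}\,\mathcal L^{-1}\Bigg\{\frac{e^{-ns}}{s^{(n-1)(m+1)}}\\
\times\det\Big[\Big(-\frac\mu{sv}\Big)^{i-1}\phi_i(\mu,s,v)\quad L^{(j)}_{n+i-1-j}(-s)\Big]_{\range}\Bigg\},
\end{multline}
where
\begin{align*}
\phi_i(\mu,s,v)&=\sum_{l=0}^\infty\frac{a_i(l)}{l!}\Big(\frac\mu{sv}\Big)^l{}_1F_1\Big(mn+i+l-1;m+i+l-1;\frac\mu v\Big),\\
a_i(l)&=(n+i+l-1)\,(n+i-2)_l\,\frac{(mn+i+l-2)!}{(m+i+l-2)!}.
\end{align*}
\end{thm}
The coefficients $a_i(l)$ agree with those of \cite{Dh}, since $(n+i-1)(n+i)_l/(n+i-1)_l=n+i+l-1$ and $mn=n^2+n\alpha$.

\medskip
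\begin{pf}
We first relate $f_V$ to the functions
\[
q_k(s)=\int_{s<\lambda_2<\cdots<\lambda_n}f_k(s,\lambda_2,\ldots,\lambda_n)\,\dd\lambda_2\cdots\dd\lambda_n .
\]
Write $f_k=G_k(\bl)e^{-\sum_j\lambda_j}$, where $G_k$ is a homogeneous polynomial of degree $mn-n+k$. Substitute $\bl=s(1,1+u_2,\ldots,1+u_n)$ with $0<u_2<\cdots<u_n$. Then $V=n+\sum_ju_j$ and
\[
f_k(\bl)\,\dd\bl=s^{mn+k-1}e^{-sV}G_k(1,1+\mathbf u)\,\dd s\,\dd\mathbf u .
\]
Let $\sigma_k(v)\dd v$ be the image of $G_k(1,1+\mathbf u)\dd\mathbf u$ under $\mathbf u\mapsto V$. By \eqref{fk}, $G_k(1,1+\mathbf u)$ is $\Delta^2(0,\mathbf u)$ times a polynomial with non-negative coefficients. Splitting it into homogeneous parts shows that, on $v>n$, $\sigma_k$ is a polynomial in $v-n$ with non-negative coefficients. Integrating out $v$, or else $s$, we find
\[
q_k(s)=s^{mn+k-1}\int_n^\infty e^{-sv}\sigma_k(v)\,\dd v,\qquad
f_V(v)=\sum_{k\geq0}w_k\frac{(mn+k-1)!}{v^{mn+k}}\,\sigma_k(v).
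\]
Consequently
\begin{equation}\label{laplace}
f_V(v)=v^{-mn}\,\mathcal L^{-1}\Big\{s^{1-mn}\sum_{k\geq0}w_k\frac{(mn+k-1)!}{(sv)^k}\,q_k(s)\Big\}.
\end{equation}
The expression in braces is $e^{-ns}$ times a power series in $1/s$ with non-negative coefficients and no constant term. We shall see that it converges for $s>\mu/v$, so Tonelli's theorem justifies inverting it term by term.

To compute $q_k$, put $\bl=(s,s+y_1,\ldots,s+y_{n-1})$ in \eqref{fk}. By Vandermonde's product formula, the first determinant equals
\[
\frac{s^\alpha}{(m-1)!}\prod_jy_j\cdot\D_{\mathbf y}\big((s+t)^{[\alpha]},\ldots,(s+t)^{[m-2]}\big).
\]
In the second determinant, subtract the first column from the others and expand along the first row. The result is $\prod_jy_j\cdot\D_{\mathbf y}(\gamma_1,\ldots,\gamma_{n-2},\gamma_{n-1+k})$, where
\[
\gamma_c(t)=\frac{(s+t)^{[c]}-s^{[c]}}t=\sum_{r\geq0}s^{[c-1-r]}\frac{t^r}{(r+1)!}.
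\]
Thus Lemma \ref{red} applies with $N=n-1$ and $\rho=2$. By \eqref{T},
\[
T_d(\gamma_c)=\sum_{r\geq d}(r+2)\binom rd s^{[c-1-r]}.
\]
In particular $\prod_{d=0}^{n-3}T_d(\gamma_{d+1})=\prod_{d=0}^{n-3}(d+2)=(n-1)!$, and we obtain
\begin{equation}\label{qk}
q_k(s)=\frac{(n-1)!}{(m-1)!}\,s^\alpha e^{-ns}\det\Big[(-1)^{i-1}b_{ik}\quad L^{(j)}_{n+i-1-j}(-s)\Big]_{\range},
\end{equation}
where, on setting $r=n+i-3+l$,
\[
b_{ik}=T_{n+i-3}(\gamma_{n-1+k})=\sum_{\substack{l,p\geq0\\ l+p=k-i+1}}\frac{(n+i+l-1)(n+i-2)_l\,s^p}{l!\,p!}.
\]
Insert \eqref{qk} into \eqref{laplace}. Again only the first column depends on $k$, and with $k=i-1+l+p$,
\begin{multline*}
\sum_{k\geq0}w_k\frac{(mn+k-1)!}{(sv)^k}\,b_{ik}\\
=(m-1)!\,e^{-\mu}\Big(\frac\mu{sv}\Big)^{i-1}\sum_{l,p\geq0}\frac{a_i(l)}{l!}\Big(\frac\mu{sv}\Big)^l\frac{(mn+i+l-1)_p}{(m+i+l-1)_p\,p!}\Big(\frac\mu v\Big)^p.
\end{multline*}
The double series is $\phi_i(\mu,s,v)$. It converges for $s>\mu/v$, because $(mn+k-1)!/(m+k-1)!$ and $(n+i-2)_l/l!$ are polynomials in $k$ and $l$, respectively. Since $mn-1-\alpha=(n-1)(m+1)$, this proves \eqref{pdf}.
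\end{pf}

\section{The Average of the Reciprocal Characteristic Polynomial}

The last result does not need the eigenvalue density. Recall that the confluent hypergeometric function of the second kind is analytic on $|\arg z|<\pi$ and satisfies \cite{Erd}
\begin{equation}\label{Psi}
\Psi(a;c;z)=\frac1{\Gamma(a)}\int_0^\infty e^{-zt}t^{a-1}(1+t)^{c-a-1}\dd t,\qquad a>0,\ z>0 .
\end{equation}

\begin{thm}[Dharmawansa \cite{Dh}]
For $z\neq0$ with $|\arg z|<\pi$,
\begin{equation}\label{recip}
\E\,\frac1{\det[z\mathbf I_n+\mathbf W]}=z^\alpha\sum_{k=0}^\infty(-\mu)^k\,\Psi(m+k;\alpha+1;z).
\end{equation}
\end{thm}

\begin{pf}
First let $z>0$. Then
\[
\frac1{\det[z\mathbf I_n+\mathbf W]}=\frac{z^\alpha}{\det[z\mathbf I_m+\mathbf X\mathbf X^\dagger]}=\frac{z^\alpha}{\pi^m}\int_{\mathbb C^m}e^{-z\|\mathbf u\|^2-\|\mathbf X^\dagger\mathbf u\|^2}\dd\mathbf u .
\]
With $t=\|\mathbf u\|^2$, the vector $\mathbf X^\dagger\mathbf u$ is complex Gaussian with mean $\mathbf M^\dagger\mathbf u$ and covariance $t\mathbf I_n$. Completing the square gives
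\[
\E\,e^{-\|\mathbf X^\dagger\mathbf u\|^2}=(1+t)^{-n}\exp\Big(-\frac{\mu|\mathbf a^\dagger\mathbf u|^2}{1+t}\Big).
\]
In polar coordinates, $\pi^{-m}\dd\mathbf u$ is $t^{m-1}\dd t/(m-1)!$ times the uniform law of the direction of $\mathbf u$. Expand the last exponential, whose series is dominated by $e^\mu$. By \eqref{mom}, the average of $|\mathbf a^\dagger\mathbf u|^{2k}$ over directions is $k!\,t^k/(m)_k$. The left side of \eqref{recip} is therefore
\[
z^\alpha\sum_{k\geq0}\frac{(-\mu)^k}{(m+k-1)!}\int_0^\infty e^{-zt}t^{m+k-1}(1+t)^{-n-k}\dd t,
\]
which equals the right side by \eqref{Psi}.

It remains to continue in $z$. On a compact subset of $\mathbb C\setminus(-\infty,0]$ there is a $\delta>0$ with $|z+t|\geq\delta(1+t)$ for all $t\geq0$. Hence the left side of \eqref{recip} is analytic. Replacing $t$ by $t/z$ in \eqref{Psi} gives
\[
z^\alpha\Psi(m+k;\alpha+1;z)=\frac1{(m+k-1)!}\int_0^\infty\frac{t^{m+k-1}e^{-t}}{(z+t)^{n+k}}\,\dd t,
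\]
first for $z>0$ and then, by analyticity, for $|\arg z|<\pi$. On the compact set this is at most $\alpha!\,\delta^{-n-k}/(m+k-1)!$ in modulus. The series in \eqref{recip} thus converges locally uniformly, and the identity theorem completes the proof.
\end{pf}

\end{document}
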